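\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=30mm,right=30mm,top=36mm,bottom=36mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\def\calO{\mathcal{O}}
\def\calS{\mathcal{S}}

\begin{document}

\title[Diffusion matrices $C+aM$ are type-$\eps^2$]{A short proof that diffusion matrices of the form $C+aM$ are type-$\eps^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Sprekeler and Tran proved that the third-order homogenized tensor of a periodic nondivergence-form operator vanishes when the diffusion matrix is $C+a(y)M$, with $C,M$ constant and $a$ scalar. Their proof rests on formulas for the invariant measure and for the correctors. We give a proof that needs neither: we eliminate $a$ between two cell problems and integrate. The same elimination shows that the symmetrized homogenized tensors of all odd orders vanish.
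\end{abstract}

\maketitle

\section{Introduction}

This note is about the rate of homogenization, as $\eps\searrow0$, of the problem
\begin{align*}
\left\{\begin{aligned}-A\left(\frac{\cdot}{\eps}\right):D^2u^\eps&=f&&\text{in }\Omega,\\ u^\eps&=g&&\text{on }\partial\Omega,\end{aligned}\right.
\end{align*}
in a smooth bounded domain $\Omega\subset\R^n$. We assume that $A\in C^{0,\alpha}(\T^n;\calS^n_+)$, where $\alpha\in(0,1)$, $\T^n=\R^n/\Z^n$, and $\calS^n_+$ is the cone of symmetric positive definite matrices. We write $Y:=[0,1]^n$.

Let $r$ be the invariant measure of $A$, that is, the positive periodic function with $\int_Yr=1$ and $D^2:(rA)=0$ weakly. Cell problems are solved by the classical Fredholm alternative (see \cite{BLP} and Remark \ref{Rk: Fredholm}): for each $h\in C^{0,\alpha}(\T^n)$ there is exactly one $\fhi\in C^{2,\alpha}(\T^n)$ with
\begin{align}\label{Fredholm}
-A:D^2\fhi=h-\int_Yrh,\qquad \int_Y\fhi=0.
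\end{align}
The choice $h=a_{kl}$ gives the corrector $v^{kl}$. The homogenized solution $u$ solves the Dirichlet problem above with the constant matrix $\bar A:=\int_YrA$ in place of $A(\frac{\cdot}{\eps})$.

\begin{definition}[\cite{GST}]
The third-order homogenized tensor of $A$ has the entries
\begin{align}\label{def c}
c_j^{kl}(A):=\int_YrAe_j\cdot\nabla v^{kl},\qquad 1\le j,k,l\le n.
\end{align}
The matrix $A$ is type-$\eps^2$ if $c_j^{kl}(A)+c_k^{jl}(A)+c_l^{jk}(A)=0$ for all $j,k,l$.
\end{definition}

For sufficiently regular $f$ and $g$, the error $\|u^\eps-u\|_{L^\infty(\Omega)}$ is $\calO(\eps^2)$ if $A$ is type-$\eps^2$. Otherwise it is in general no better than $\calO(\eps)$, and this is the generic situation when $n\ge2$; see \cite{GTY,ST,GST}.

Guo, Sprekeler and Tran \cite{GST} discovered that every matrix $A=C+aM$ is type-$\eps^2$. This covers diagonal matrices with constant trace in dimension two, and so settled an earlier conjecture (see \cite[Conjecture 1.1]{GST}). Their proof solves \eqref{Fredholm} with $h=a$ to obtain a function $w$. It then verifies that $1+M:D^2w$ solves the adjoint equation and identifies this function with $r$ by uniqueness. Next it identifies each corrector as a multiple of $w$, expresses $ra$ through $w$, and inserts these three formulas into \eqref{def c}. Sprekeler \cite{Spr} carried the same argument over to measurable coefficients under the Cordes condition. We are not aware of another proof.

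\subsection{Main results}

Our purpose is to give a simpler proof of the following theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GST}}]\label{Thm: Main}
Let $A=C+aM\in C^{0,\alpha}(\T^n;\calS^n_+)$, where $C,M\in\R^{n\times n}_{\mathrm{sym}}$ are constant and $a\in C^{0,\alpha}(\T^n)$. Then $c_j^{kl}(A)=0$ for all $1\le j,k,l\le n$, and hence $A$ is type-$\eps^2$.
\end{theorem}

We do not evaluate the integral \eqref{def c}. We regard $c_j^{kl}(A)$ as the constant in the cell problem of the next order. That problem and the one for $v^{kl}$ are two equations that are affine in the single scalar $a(y)$, so $a$ can be eliminated between them. What remains has constant coefficients, and its average is the assertion of the theorem. Nothing has to be found out about the invariant measure or about how the correctors are related to one another.

The next-order cell problem is standard; it appears, for example, in the proof of \cite[Theorem 1.2]{GTY}. For symmetric divergence-form operators, odd-order tensors are known to vanish, either by testing cell problems of different orders against each other \cite{AKS} or by evenness of the first Bloch eigenvalue \cite[Remark 2.7]{DLS}. Our argument is in the spirit of these, with the elimination of $a$ taking the place of self-adjointness.

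\subsection{Structure of the paper}

Section \ref{Sec: proof} contains the proof of Theorem \ref{Thm: Main}. Section \ref{Sec: further}, which is not needed for that proof, applies the elimination at every odd order. Section \ref{Sec: conc} concludes.

\section{Proof of the main result}\label{Sec: proof}

Set $P:=C:D^2$ and $Q:=M:D^2$. Derivatives of periodic functions have mean zero, and for $\fhi,\psi\in C^2(\T^n)$ we have
\begin{align}\label{ibp}
\int_Y(Q\fhi)(P\psi)=\int_Y(P\fhi)(Q\psi),\qquad \int_Y(\partial^2_{st}\fhi)(\partial_i\fhi)=0.
\end{align}
For smooth functions, the first identity holds because $P$ and $Q$ are symmetric and commute. The second holds because three integrations by parts turn the integral into its negative. Both extend to $C^2(\T^n)$ by density.

\begin{proof}[Proof of Theorem \ref{Thm: Main}]
Fix $j,k,l$ and write $v:=v^{kl}$, $c:=c_j^{kl}(A)$, $m:=m_{kl}$ and $\bar a:=\int_Yra$. If $m=0$, then $a_{kl}$ is constant, so $v=0$ and $c=0$. Suppose that $m\ne0$.

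Let $\chi$ solve \eqref{Fredholm} with $h=Ae_j\cdot\nabla v\in C^{0,\alpha}(\T^n)$. The equations $-A:D^2v=m(a-\bar a)$ and $-A:D^2\chi=Ae_j\cdot\nabla v-c$ read
\begin{align}
Pv+a\,(m+Qv)&=m\bar a,\label{cell 2}\\
(P\chi+Ce_j\cdot\nabla v)+a\,(Q\chi+Me_j\cdot\nabla v)&=c.\label{cell 3}
\end{align}
Multiply \eqref{cell 3} by $m+Qv$ and \eqref{cell 2} by $Q\chi+Me_j\cdot\nabla v$, and subtract. The terms containing the function $a$ cancel, which leaves
\begin{multline*}
(m+Qv)(P\chi+Ce_j\cdot\nabla v)-(Pv)(Q\chi+Me_j\cdot\nabla v)\\
=c\,(m+Qv)-m\bar a\,(Q\chi+Me_j\cdot\nabla v).
\end{multline*}
Integrate over $Y$. Since derivatives have mean zero, we obtain
\begin{align*}
mc=\int_Y\big[(Qv)(P\chi)-(Pv)(Q\chi)\big]+\int_Y\big[(Qv)\,Ce_j-(Pv)\,Me_j\big]\cdot\nabla v.
\end{align*}
Both integrals vanish by \eqref{ibp}. Hence $c=0$.
\end{proof}

\begin{remark}[The Fredholm alternative]\label{Rk: Fredholm}
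The only result used above is \eqref{Fredholm}. It holds for every $A\in C^{0,\alpha}(\T^n;\calS^n_+)$, and it is also what provides $v^{kl}$ and $w$ in \cite{GST}. We recall the reason. By Schauder theory and the maximum principle \cite{GT}, the operator $1-A:D^2$ is an isomorphism from $C^{2,\alpha}(\T^n)$ onto $C^{0,\alpha}(\T^n)$. Its compact perturbation $-A:D^2$ is therefore Fredholm of index zero. The kernel consists of the constants, by the strong maximum principle, so the range has codimension one. The range lies in the hyperplane $\{h:\int_Yrh=0\}$ and thus equals it.
\end{remark}

\begin{remark}[Relation to the original proof]
The identities \eqref{ibp} are also used in \cite{GST}, and the formulas proved there show that the factor $m+Qv$ in \eqref{cell 2} equals $mr$. Here this factor arises only as the coefficient of $a$, and we never need to know what it is.
\end{remark}

\section{Further analysis: tensors of higher odd order}\label{Sec: further}

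Fix $\xi\in\R^n$ and set $\fhi_0:=1$ and $\fhi_1:=0$. For $p\ge2$, use \eqref{Fredholm} to define $\fhi_p\in C^{2,\alpha}(\T^n)$ and $\lambda_p(\xi)\in\R$ recursively by
\begin{align}\label{hierarchy}
A:D^2\fhi_p+2A\xi\cdot\nabla\fhi_{p-1}+(A\xi\cdot\xi)\fhi_{p-2}=\lambda_p(\xi),\qquad\int_Y\fhi_p=0.
\end{align}
By induction, $\fhi_p$ and $\lambda_p$ are homogeneous polynomials of degree $p$ in $\xi$. We call the symmetric tensor associated with $\lambda_p$ the symmetrized homogenized tensor of order $p$. The first two are given by
\begin{align*}
\lambda_2(\xi)=\bar A\xi\cdot\xi,\qquad\lambda_3(\xi)=2\sum_{j,k,l=1}^nc_j^{kl}(A)\,\xi_j\xi_k\xi_l.
\end{align*}
We have not found the following statement in the literature for $p\ge5$.

\begin{theorem}[Odd orders]\label{Thm: odd}
If $A$ is as in Theorem \ref{Thm: Main}, then $\lambda_p\equiv0$ for every odd $p\ge3$.
\end{theorem}

\begin{proof}
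If $M=0$, then $A$ is constant, so $\fhi_p=0$ for $p\ge1$ and $\lambda_p=0$ for $p\ge3$. Let $M\neq0$. We work with the formal power series $\Phi_t:=\sum_{p\ge0}t^p\fhi_p$ and $\Lambda_t:=\sum_{p\ge2}t^p\lambda_p(\xi)$, and with the operators
\begin{align*}
P_t:=P+2t\,C\xi\cdot\nabla+t^2\,C\xi\cdot\xi,\qquad Q_t:=Q+2t\,M\xi\cdot\nabla+t^2\,M\xi\cdot\xi.
\end{align*}
The equations \eqref{hierarchy} say that $P_t\Phi_t+a\,Q_t\Phi_t=\Lambda_t$. Eliminating $a$ between this identity and the same identity at $-t$ gives
\begin{align*}
(P_t\Phi_t)(Q_{-t}\Phi_{-t})-(Q_t\Phi_t)(P_{-t}\Phi_{-t})=\Lambda_t\,Q_{-t}\Phi_{-t}-\Lambda_{-t}\,Q_t\Phi_t.
\end{align*}
The operators $P_t$ and $Q_t$ commute and have the adjoints $P_{-t}$ and $Q_{-t}$. Hence
\begin{align*}
\int_Y(P_t\fhi)(Q_{-t}\psi)=\int_Y(Q_t\fhi)(P_{-t}\psi)
\end{align*}
for smooth periodic $\fhi,\psi$, and by density for $\fhi,\psi\in C^2(\T^n)$. The left-hand side of the eliminated identity therefore has mean zero at each order in $t$. Since $\int_YQ_{\pm t}\Phi_{\pm t}=t^2M\xi\cdot\xi$, we conclude that
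\begin{align*}
t^2(M\xi\cdot\xi)(\Lambda_t-\Lambda_{-t})=0.
\end{align*}
Thus $(M\xi\cdot\xi)\lambda_p(\xi)=0$ for all odd $p\ge3$ and all $\xi$. As $M\xi\cdot\xi$ is a nonzero polynomial, $\lambda_p\equiv0$.
\end{proof}

\section{Conclusion and Open Questions}\label{Sec: conc}

For $A=C+aM$, the vanishing of the third-order tensor is a compatibility condition between two cell problems that share one scalar coefficient. The restriction to one scalar cannot be dropped. There are diagonal matrices in dimension two, which have two scalar coefficients, that are not type-$\eps^2$; see \cite{GTY,ST}.

Whether Theorem \ref{Thm: Main} has a stochastic counterpart was asked in \cite{GST}. For i.i.d.\ environments, the tensor vanishes for a different reason, namely reflection symmetry of the law \cite{GSTiid}. The proof above suggests the following version of the question, which we do not address here.

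\begin{question}
For which stationary ergodic fields $a$ do $\nabla v$, $D^2v$ and $D^2\chi$ exist as square-integrable stationary fields, so that the elimination between \eqref{cell 2} and \eqref{cell 3} can be carried out with expectations in place of cell averages?
\end{question}

\end{document}
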